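# A short proof of the Léna–Rohleder bounds for Neumann eigenvalues of parallelograms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Léna and Rohleder proved sharp upper bounds for the first two positive Neumann eigenvalues of a parallelogram and determined the cases of equality. We deduce their whole theorem from one elementary inequality containing a free function of one variable. The equality cases need no analysis of eigenfunctions: they follow from $8<\pi^2<12$. The same inequality strictly improves their bounds for every parallelogram that is not a rectangle. We also give short proofs of their other two theorems, on the perimeter of parallelograms and on domains of constant width.

## 1. Results and background

Let $0=\mu_1<\mu_2\le\mu_3\le\cdots$ denote the Neumann eigenvalues of a bounded Lipschitz domain in the plane. Let $P$ be a parallelogram with sides $\ell_1\le\ell_2$, an angle $\varphi$ and area $|P|$. Put

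$$
m_\pm(p,q)=\frac{1}{2|P|^2}\left(p(\ell_1^2+\ell_2^2)\pm\sqrt{p^2(\ell_1^2-\ell_2^2)^2+4q^2\ell_1^2\ell_2^2\cos^2\varphi}\right).
$$

The constants of Léna and Rohleder [LR] are

$$
\lambda_\pm=m_\pm(\pi^2,8),\qquad \eta_-=m_-(12,12).
$$

Their main theorem is the following.

**Theorem 1** ([LR, Theorem 3.1]). *Every parallelogram satisfies*

$$
\mu_2\le\min\{\lambda_-,\eta_-\},\qquad \mu_3\le\lambda_+,\qquad \mu_2+\mu_3\le\frac{\pi^2(\ell_1^2+\ell_2^2)}{|P|^2}.
$$

*Equality holds in the first bound if and only if $P$ is a rectangle, and then $\mu_2=\lambda_-=\pi^2/\ell_2^2$. It holds in the second, or in the third, if and only if $P$ is a rectangle with $\ell_2\le2\ell_1$, and then $\mu_3=\lambda_+=\pi^2/\ell_1^2$.*

Their paper contains two further theorems.

**Theorem 2** ([HLL, Proposition 4.3], [LR, Theorem 3.7]). *A parallelogram of perimeter $L$ satisfies $\mu_2L^2\le16\pi^2$, with equality if and only if it is a square.*

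**Theorem 3** ([LR, Theorem 4.2], except for the last sentence). *Let $\ell,d>0$, $g\in C^1[0,\ell]$ and*

$$
\Omega=\{(x,y):0<x<\ell,\ g(x)<y<g(x)+d\}.
$$

*Put*

$$
A=\frac{\pi^2}{\ell^2},\qquad B=\frac{\pi^2}{\ell d^2}\int_0^\ell(1+g'^2)\,dx,\qquad C=\frac{4\pi}{\ell^2d}\int_0^\ell g'(x)\sin\frac{\pi x}{\ell}\,dx,
$$

*and $\Lambda_\pm=\frac12\big(A+B\pm\sqrt{(A-B)^2+4C^2}\big)$. Then*

$$
\mu_2\le\Lambda_-,\qquad \mu_2\le\min\{A,B\},\qquad \mu_3\le\Lambda_+,\qquad \mu_2+\mu_3\le A+B.
$$

*Each of the first two bounds is an equality if and only if $\Omega$ is a rectangle. Each of the last two is an equality if and only if $\Omega$ is a rectangle with $\frac12\le\ell/d\le2$.*

### Earlier proofs

The only complete proofs of Theorems 1 and 3 that I know are those in [LR]. They first transform the Laplacian into a weighted divergence-form operator on a square.

For Theorem 1, [LR] makes two Rayleigh–Ritz computations, one with trigonometric and one with affine trial functions. The equality cases are then settled through the transformed eigenvalue equation, with separate arguments for the square, for $\mu_2$ and for $\mu_3$. Lotoreichik and Rohleder [LoR, §§2–3] later obtained the trigonometric Ritz matrix through a unitary shear, but they do not treat $\eta_-$ or these equality cases. For Theorem 3, the equality proof in [LR] uses a distributional argument to show that $g$ is affine.

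In [LR], Theorem 2 is deduced from Theorem 1 by estimates on three parameter regions. The shorter proof of Henrot, Lemenant and Lucardesi uses their general bound $\mu_2\le\pi^2w^2/|\Omega|^2$, where $w$ is the minimal width [HLL, Lemma 4.1]. They prove that bound by truncating a sine and comparing its integrals with those on a rectangle of equal area. Raiko [R] had earlier treated a restricted class of parallelograms.

### What is new

- **Theorem 1.** One computation, the Proposition in §3, gives all the bounds and their strictness. The two profiles used in [LR] belong to one family, and moving within this family lowers the bounds unless $P$ is a rectangle. The transformed operator, the eigenvalue equation and the associated case analysis all disappear.
- **Theorem 2.** We use the sine of [HLL] without truncating it. Their comparison estimates are then replaced by the fact that a cosine integrates to zero over a period.
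- **Theorem 3.** Testing against $g$ itself replaces the distributional argument. We also obtain the equality cases for $\mu_3$ and $\mu_2+\mu_3$, which [LR] does not state.

The Rayleigh–Ritz method is classical, and the idea of transplanting affine and trigonometric profiles from the square is taken from [LR].

## 2. The variational principle

Write $\langle F\rangle$ for the mean of $F$ over the domain, and use the inner product $\langle uv\rangle$. We use Rayleigh's principle: if $0\ne u\in H^1$ is orthogonal to the first $k-1$ members of an orthonormal eigenbasis, then $\mu_k\langle u^2\rangle\le\langle|\nabla u|^2\rangle$, with equality only if $u$ is an eigenfunction. It has the following standard consequence.

**Lemma** (Rayleigh–Ritz). *Let $1,u_1,u_2\in H^1$ be orthonormal, and let $M=(\langle\nabla u_i\cdot\nabla u_j\rangle)_{i,j=1,2}$. Then $\mu_2$ is at most the smaller eigenvalue of $M$, and $\mu_3$ is at most the larger. Both bounds are strict unless some combination $\alpha u_1+\beta u_2$ is an eigenfunction.*

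*Proof.* For a unit vector $\xi=(\alpha,\beta)$, the function $u=\alpha u_1+\beta u_2$ has $\langle u\rangle=0$, $\langle u^2\rangle=1$ and $\langle|\nabla u|^2\rangle=\xi\cdot M\xi$. For $\mu_2$, choose $\xi$ to minimize this quantity. For $\mu_3$, choose $\xi$ so that $u$ is orthogonal to the second eigenfunction. Apply Rayleigh's principle. ∎

The proof of Theorem 1 does not need the last sentence of the Lemma.

## 3. Proof of Theorem 1

All integrals in this section are over $I=(-\frac12,\frac12)$.

**Proposition.** *For every nonzero odd function $f\in C^1(\bar I)$,*

$$
\mu_2(P)\le m_-(p,q),\qquad \mu_3(P)\le m_+(p,q),\qquad\text{where}\quad p=\frac{\int f'^2}{\int f^2},\quad q=\frac{(\int f')^2}{\int f^2}.
$$

*Proof.* Normalize $\int f^2=1$. Write $P=\{se_1+te_2:s,t\in I\}$, where $e_1,e_2$ are the side vectors and $|e_i|=\ell_i$. Means over $P$ are integrals in $(s,t)$ over $I^2$, so $1,f(s),f(t)$ are orthonormal.

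The constant vectors $\nabla s,\nabla t$ form the basis dual to $e_1,e_2$, so their Gram matrix is the inverse of that of $e_1,e_2$. The matrix of the Lemma is therefore

$$
M=\begin{pmatrix}p\,|\nabla s|^2&q\,\nabla s\cdot\nabla t\\ q\,\nabla s\cdot\nabla t&p\,|\nabla t|^2\end{pmatrix}
=\frac1{|P|^2}\begin{pmatrix}p\,\ell_2^2&-q\,\ell_1\ell_2\cos\varphi\\ -q\,\ell_1\ell_2\cos\varphi&p\,\ell_1^2\end{pmatrix}.
$$

Its eigenvalues are $m_\pm(p,q)$. ∎

*Proof of Theorem 1.* For $f(r)=ar+b\sin\pi r$ we have

$$
\int f^2=\frac{a^2}{12}+\frac{4ab}{\pi^2}+\frac{b^2}{2},\qquad \int f'^2=a^2+4ab+\frac{\pi^2b^2}{2},\qquad \int f'=a+2b.
$$

Hence, up to errors $O(\varepsilon^2)$,

$$
(a,b)=(1,\varepsilon):\qquad p=q=12\Big(1-4\big(\tfrac{12}{\pi^2}-1\big)\varepsilon\Big),\tag{1}
$$

$$
(a,b)=(\varepsilon,1):\qquad p=\pi^2,\qquad q=8+8\big(1-\tfrac{8}{\pi^2}\big)\varepsilon.\tag{2}
$$

**The bounds.** At $\varepsilon=0$ the Proposition gives $\mu_2\le\eta_-$, $\mu_2\le\lambda_-$ and $\mu_3\le\lambda_+$. Adding the last two gives the bound on $\mu_2+\mu_3$.

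**Non-rectangles.** Suppose $\cos\varphi\ne0$. For $q>0$ the functions $m_\pm$ are then smooth and homogeneous of degree one, and $\partial_qm_\pm\ne0$.

Along (1), the derivative of $m_-$ at $\varepsilon=0$ is $-4(12/\pi^2-1)\eta_-$. This is nonzero, since $\eta_-\ge\mu_2>0$. Along (2), the derivative of $m_\pm$ at $\varepsilon=0$ is $8(1-8/\pi^2)\,\partial_qm_\pm(\pi^2,8)$, which is also nonzero.

So each of the bounds $\eta_-,\lambda_-,\lambda_+$ is strictly lowered by a small $\varepsilon$ of the appropriate sign. All three inequalities of the theorem are therefore strict.

**Rectangles.** Here $\lambda_-=\pi^2/\ell_2^2<12/\ell_2^2=\eta_-$ and $\lambda_+=\pi^2/\ell_1^2$. The spectrum consists of the numbers $\pi^2(j^2/\ell_1^2+k^2/\ell_2^2)$ with integers $j,k\ge0$, so

$$
\mu_2=\frac{\pi^2}{\ell_2^2},\qquad \mu_3=\min\Big\{\frac{\pi^2}{\ell_1^2},\frac{4\pi^2}{\ell_2^2}\Big\}.\tag{3}
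$$

Thus the first bound is always attained, and the other two are attained exactly when $\ell_2\le2\ell_1$. ∎

## 4. Proofs of Theorems 2 and 3

Recall that a Neumann eigenfunction $u$ with eigenvalue $\mu$ satisfies

$$
\langle\nabla u\cdot\nabla v\rangle=\mu\langle uv\rangle\qquad\text{for all }v\in H^1.\tag{4}
$$

If $u$ is $C^1$ up to the boundary, then by Green's formula its normal derivative vanishes on every $C^1$ boundary arc.

*Proof of Theorem 2.* Centre $P$ at the origin, with a pair of sides of length $\ell_2$ vertical. Let $k=\pi/\ell_2$ and $u=\sin ky$. Since $u$ is odd, $\langle u\rangle=0$. The function

$$
|\nabla u|^2-k^2u^2=k^2\cos2ky
$$

has period $\ell_2$, which is the length of every vertical chord of $P$. Its integral over $P$ therefore vanishes, and $\mu_2\le k^2$. Since $L\le4\ell_2$, we get $\mu_2L^2\le16\pi^2$.

If equality holds, then $\ell_1=\ell_2$ and $u$ is an eigenfunction. The Neumann condition gives $\cos ky=0$ all along each non-vertical side. Those sides must then be horizontal, so $P$ is a square. Conversely, squares give equality by (3). ∎

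*Proof of Theorem 3.* As in [LR], put $s=x/\ell$ and $t=(y-g(x))/d$. These coordinates map $\Omega$ onto $(0,1)^2$ with constant Jacobian, so $1,\sqrt2\cos\pi s,\sqrt2\cos\pi t$ are orthonormal. We have

$$
\nabla s=\frac{(1,0)}{\ell},\qquad \nabla t=\frac{(-g',1)}{d},\qquad \int_0^1\sin^2\pi t\,dt=\frac12,\qquad \int_0^1\sin\pi t\,dt=\frac2\pi.
$$

The matrix of the Lemma is therefore

$$
M=\begin{pmatrix}A&-C\\-C&B\end{pmatrix},
$$

with eigenvalues $\Lambda_\pm$. Since $\Lambda_-\le\min\{A,B\}$ and $\Lambda_-+\Lambda_+=A+B$, all four bounds follow.

Suppose that $g$ is not constant and that $u=\alpha\cos\pi s+\beta\cos\pi t$ satisfies (4). As observed in [LR], the Neumann condition on the lower edge $t=0$ reads

$$
0=\nabla u\cdot\nabla t=\frac{\pi\alpha}{\ell d}\,g'(x)\sin\frac{\pi x}{\ell}\qquad(0<x<\ell),
$$

so $\alpha=0$. Now take $v=g(x)$ in (4). Since $\cos\pi t$ has mean zero on each vertical chord,

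$$
0=\mu\langle ug\rangle=\langle\nabla u\cdot\nabla g\rangle=\frac{\pi\beta}{d}\langle g'^2\sin\pi t\rangle=\frac{2\beta}{d}\langle g'^2\rangle,
$$

so $\beta=0$. No combination is an eigenfunction, and by the Lemma all four bounds are strict.

If $g$ is constant, then $\Omega$ is a rectangle, $C=0$ and $\{\Lambda_-,\Lambda_+\}=\{A,B\}=\{\pi^2/\ell^2,\pi^2/d^2\}$. The equality statements follow from (3). ∎
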